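# Optimal Double-Exponential Bounds for Locating-Dominating Set and Test Cover without the ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Foucaud, Majumdar and Tale proved that, under the Exponential Time Hypothesis (ETH), Locating-Dominating Set and Test Cover cannot be solved in time $2^{2^{o(\mathsf{tw})}}n^{O(1)}$, where $\mathsf{tw}$ is the treewidth. Refutations of the ETH have since been announced. We raise the bound to the optimal order $2^{\Theta(2^{\mathsf{tw}})}$ and identify the exact assumption it needs. Either problem can be solved in time $2^{o(2^{\mathsf{tw}})}n^{O(1)}$ if and only if XALP $\subseteq$ FPT. For pathwidth the condition becomes XNLP $\subseteq$ FPT, and for the feedback vertex set number it becomes FPT = W[1].

We also give algorithms whose exponents have leading terms $2^{\mathsf{tw}+1}$, $2^{\mathsf{pw}-1}$, $2^{\mathsf{td}-2}$ and $2^{\mathsf{fvs}}$. The last three are optimal unless Set Cover has a faster algorithm on universes whose size is a power of two. The first is optimal within a factor of two unless CNF-SAT with unbounded clause width has a faster algorithm. Finally, we exclude time $2^{O(k+\mathsf{tw})}n^{O(1)}$, where $k$ is the solution size, unless FPT = W[1]. These results answer two questions of Chakraborty et al.

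## 1 Introduction

In an identification problem, one selects a few parts of a discrete structure so that every element can be recognized from the way it meets them. This article concerns two classical examples, one on graphs and one on set systems.

> **Locating-Dominating Set**
> **Input:** A graph $G$ and an integer $k$.
> **Question:** Is there a set $S$ of at most $k$ vertices such that the sets $N(v)\cap S$, for $v\notin S$, are non-empty and pairwise distinct?

> **Test Cover**
> **Input:** A set of items, a family of sets of items called tests, and an integer $k$.
> **Question:** Can one choose at most $k$ tests so that no two items lie in exactly the same chosen tests?

We write $n$, $\mathsf{tw}$, $\mathsf{pw}$, $\mathsf{td}$ and $\mathsf{fvs}$ for the order, treewidth, pathwidth, treedepth and feedback vertex set number of the input graph. For Test Cover, they refer to the incidence graph of tests and items.

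Chakraborty, Foucaud, Majumdar and Tale [8] solved both problems in time $2^{2^{O(\mathsf{tw})}}n^{O(1)}$ and showed that time $2^{2^{o(\mathsf{tw})}}n^{O(1)}$ would contradict the ETH. They asked whether the lower bound extends to $\mathsf{fvs}$.

In October 2026, subexponential algorithms for 3-SAT were announced (see [24], and [18] for an account). The reduction of [8] still gives its lower bound under the Satisfiability Hypothesis, which excludes time $2^{u^{1-\varepsilon}}$ for 3-SAT with $u$ variables [21]. It cannot give a bound of order $2^{\Omega(2^{\mathsf{tw}})}$, since it encodes a 3-SAT formula with $O(2^{\mathsf{tw}})$ variables. Our main result gives a bound of this order, under an assumption that is both sufficient and necessary.

**Theorem 1.** *Let $\Pi$ be Locating-Dominating Set or Test Cover. Then $\Pi$ can be solved in time*

- *(a) $2^{o(2^{\mathsf{tw}})}n^{O(1)}$ if and only if* XALP $\subseteq$ FPT*;*
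- *(b) $2^{o(2^{\mathsf{pw}})}n^{O(1)}$ if and only if* XNLP $\subseteq$ FPT*;*
- *(c) $2^{o(2^{\mathsf{fvs}})}n^{O(1)}$ if and only if* FPT = W[1]*.*

*An algorithm with running time $2^{o(2^{\mathsf{td}})}n^{O(1)}$ also implies* FPT = W[1]*.*

The little-o is effective, as defined in Section 2. The collapses in (a) and (b) imply FPT = W[$i$] for every $i$. Thus all four lower bounds hold under FPT $\neq$ W[1], which is a consequence of the ETH. Part (c) answers the question of [8]. The following algorithms match these bounds.

**Theorem 2.** *Both problems can be solved in time $2^{N+O(p\log p)}n^{O(1)}$ for each of the following pairs.*

| $p$ | $\mathsf{tw}$ | $\mathsf{pw}$ | $\mathsf{td}$ | $\mathsf{fvs}$ |
|---|---|---|---|---|
| $N$ | $2^{\mathsf{tw}+1}$ | $2^{\mathsf{pw}-1}$ | $2^{\mathsf{td}-2}$ | $2^{\mathsf{fvs}}$ |

Next, we consider the constant factor in the exponent. Set Cover with $u$ elements and $m$ sets, and CNF-SAT with $u$ variables and $m$ clauses, can both be solved in time $2^u(um)^{O(1)}$. We put no bound on the size of the sets or the clauses. We know of no algorithm that lowers the base 2 for either problem in this generality.

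**Theorem 3.** *Let $\Pi$ be either problem and let $\delta>0$.*

- *(a) Let $N$ be $2^{\mathsf{pw}-1}$, $2^{\mathsf{td}-2}$ or $2^{\mathsf{fvs}}$. If $\Pi$ can be solved in time $2^{\delta N}n^{O(1)}$, then for every $\varepsilon>0$, the Set Cover instances in which $u$ is a power of two can be solved in time $2^{(\delta+\varepsilon)u}m^{O(1)}$.*
- *(b) Conversely, if these instances can be solved in time $2^{\delta u}m^{O(1)}$, then for every $\varepsilon>0$, $\Pi$ can be solved in time $2^{(\delta+\varepsilon)2^{\mathsf{fvs}}}n^{O(1)}$.*
- *(c) If $\delta<1$ and $\Pi$ can be solved in time $2^{\delta 2^{\mathsf{tw}}}n^{O(1)}$, then CNF-SAT can be solved in time $2^{((1+\delta)/2+o(1))u}m^{O(1)}$.*

*The degrees of the polynomials may depend on $\varepsilon$.*

By (a) and (b), the best constant for $\mathsf{fvs}$ equals the best constant for Set Cover on these universe sizes. The restriction to powers of two is therefore inherent. For treewidth we fall short of the exact constant: Theorems 2 and 3(c) leave a factor of two in the exponent.

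Chakraborty et al. also asked whether Locating-Dominating Set can be solved in time $2^{O(k+\mathsf{tw})}n^{O(1)}$. The answer is negative, even for treedepth.

**Theorem 4.** *Unless* FPT = W[1]*, neither problem can be solved in time $2^{O(k+\mathsf{td})}n^{O(1)}$.*

**Related Work.** The closest earlier work is [8]. We take from it the idea of storing a family of subsets of a bag, and the use of pendant vertices and of an isolated item. Passing information through subsets of a logarithmic-size separator is the set-representation technique of Foucaud et al. [16]. For the vertex cover number, the dependence drops to $2^{O(\mathsf{vc}\log\mathsf{vc})}$ [9]. Barbero, Isenmann and Thiebaut [1] excluded time $2^{O(k)}n^{O(1)}$ for Locating-Dominating Set unless FPT = W[2], and Theorem 4 strengthens this.

The correspondence between subexponential time and fixed-parameter tractability is classical [11, 15]. After the announcements on the ETH, running-time lower bounds under FPT $\neq$ W[1] were studied in [18, 22], and equivalences with FPT = W[1] in [23]. Theorem 1(c) is a statement of the latter kind, and we claim no novelty for this general method. Equivalences for width parameters appear in [19], and set packing is used as a source of hardness for small separators in [14].

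The Set Cover Conjecture [12] concerns sets of bounded size, and refutations of it have also been announced [10, 17]. Merging the sets of a cover into groups is a standard device [12]. Our reduction from CNF-SAT uses the parity paths and the repetition argument of Lokshtanov, Marx and Saurabh [20]. None of our proofs relies on the recent announcements.

**Organization.** Section 2 fixes notation and gives the gadget behind most of our reductions. Section 3 treats treewidth and pathwidth, Section 4 the feedback vertex set number, and Section 5 the combined parameter. The lower bounds are proved for Locating-Dominating Set and adapted to Test Cover in Section 6. Section 7 lists open problems.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$, and logarithms are binary. For $q\ge 2$, a set of size $N$ has $2^{O(N\log q/q)}$ subsets of size $O(N/q)$.

**Graph theory.** We follow [13], and recall that $\mathsf{tw}\le\mathsf{pw}\le\mathsf{td}-1$. A nice tree decomposition has empty bags at its root and leaves, and its other nodes are introduce, forget or join nodes. The bag of a node $\tau$ is $X_\tau$, and the subtree rooted at $\tau$ is $T_\tau$. Optimal tree and path decompositions of width $p$ can be found in time $2^{O(p^3)}n$ [3, 7]. A minimum feedback vertex set can be found in time $2^{O(\mathsf{fvs})}n^{O(1)}$ [13]. These times are negligible in all our bounds.

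**Identification instances.** An *identification instance* is a graph $G$ with two sets $R,B\subseteq V(G)$. Given $S\subseteq R$, the *trace* of a vertex $v$ is $N(v)\cap S$. The set $S$ is a *solution* if the vertices of $B\setminus S$ have pairwise distinct traces.

For Test Cover, $R$ is the set of tests and $B$ the set of items. For Locating-Dominating Set, we take $R=B=V(G)$ and then add an isolated vertex to $B$ only. All our algorithms work for identification instances.

**Parameterized complexity.** As in [15], time $2^{o(2^p)}n^{O(1)}$ means $O(2^{2^p/s(p)}n^c)$ for a constant $c$ and a computable, non-decreasing, unbounded function $s\ge1$.

In Binary CSP, each variable has a list of values from $[D]$, and some pairs of variables carry a constraint, given as a list of allowed pairs of values. These pairs of variables are the edges of the *constraint graph*.

**Proposition 5** ([4, 5, 13]; see also [6]). *Binary CSP is* W[1]*-complete when parameterized by the number of variables. It is* XNLP*-complete when parameterized by the pathwidth of the constraint graph, and* XALP*-complete when parameterized by its treewidth.*

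Hence each of these problems is in FPT exactly when the corresponding class is contained in FPT.

**Packings.** A *packing* in a family $\mathcal Q$ is a subfamily of pairwise disjoint sets, and $\nu(\mathcal Q)$ is the maximum size of a packing. Let $H$ be a finite set, called the *hub*. A *code* is a subset of $H$ with at least two elements. For a family $\mathcal Q$ of non-empty sets of codes, define the graph $G(H,\mathcal Q)$ as follows.

- Each $x\in H$ is a vertex and has a pendant neighbor $x'$.
- For each $Q\in\mathcal Q$ and $A\in Q$, a vertex $v_{Q,A}$ is adjacent to all vertices of $A$.
- For each $Q$, one of the vertices $v_{Q,A}$ is named $w_Q$ and is joined to the others. They form the *star* of $Q$.

**Lemma 6.** *A smallest locating-dominating set of $G(H,\mathcal Q)$ has size $|H|+|\mathcal Q|-\nu(\mathcal Q)$.*

*Proof.* Given a packing $\mathcal P$, let $S=H\cup\{w_Q:Q\notin\mathcal P\}$. The trace of $x'$ is $\{x\}$. An unselected vertex $v_{Q,A}$ has trace $A$ if $Q\in\mathcal P$, and $A\cup\{w_Q\}$ otherwise. These traces are non-empty and distinct.

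Conversely, let $S$ be locating-dominating. It meets every pair $\{x,x'\}$. If the stars of two sets $Q\ne Q'$ both avoid $S$ and $A\in Q\cap Q'$, then $v_{Q,A}$ and $v_{Q',A}$ both have trace $A\cap S$, which is impossible. So at most $\nu(\mathcal Q)$ stars avoid $S$. ∎

The *support* of $Q$ is the union of its codes.

**Lemma 7.** *The graph $G(H,\mathcal Q)$ satisfies $\mathsf{fvs}\le|H|$, $\mathsf{pw}\le|H|+1$ and $\mathsf{td}\le|H|+2$. Suppose further that the edgeless graph on $H$ has a tree decomposition with bags of size at most $h\ge2$, such that every support lies in a bag. Then:*

1. *$\mathsf{tw}\le h+1$, and $\mathsf{pw}\le h+1$ if the tree is a path;*
2. *$\mathsf{tw}\le h-1$ if all supports have size at most $h-1$ and all codes used have size at most $h-2$.*

*Proof.* Deleting $H$ leaves a forest of stars, which gives the first three bounds.

For (1), take for each $Q$ a bag containing its support. Insert next to it consecutive copies of this bag, each extended by $w_Q$ and one vertex of the star. Insert the pendant vertices in the same way.

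For (2), attach to that bag a new bag consisting of the support and $w_Q$. To the new bag attach the bags $A\cup\{w_Q,v_{Q,A}\}$ for $A\in Q$. Finally, attach each $\{x,x'\}$ to a bag containing $x$. ∎

**Networks.** A *network* consists of agents and of links, each link joining two agents. Every agent has a list of options, and an option prescribes a value in $[D]$ for each link at that agent. The network is *consistent* if the agents can pick options that agree on every link.

Let $D\ge2$ and $\lambda=\lceil\log D\rceil$. Give each agent a private element, its *tag*, and give each link a private copy of $[\lambda]\times\{0,1\}$. One end of the link represents a value with bits $a_1,\dots,a_\lambda$ by $\{(i,a_i):i\in[\lambda]\}$. The other end represents it by the complement of this set. Representatives from opposite ends are disjoint exactly when their values are equal.

Replace each option by the set consisting of the agent's tag and the representatives of its values. We obtain the *family of the network*.

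**Observation 8.** *A network with $r$ agents is consistent if and only if its family has a packing of size $r$. Such a packing contains one set of each agent.*

## 3 Locating-Dominating Set Parameterized by Treewidth and Pathwidth

### 3.1 Upper Bound

Fix an identification instance and a nice tree decomposition $T$ of width $t$. We split the definition of a solution into local conditions and one global condition, which says that certain subsets of bags are used at most once.

Let $I_\tau$ be the set of vertices that occur in $T_\tau$ but not in $X_\tau$. Let $O_\tau$ be the set of vertices that do not occur in $T_\tau$. For $Z\subseteq V(G)$, let $\pi_\tau(Z)$ be the partition of $X_\tau\cup\{\bot\}$ according to neighborhoods in $Z$, where the symbol $\bot$ has no neighbors. We write $\wedge$ for the common refinement of partitions.

**Definition 9 (State).** A *state* of $\tau$ is a triple $(Y,\alpha,\beta)$, where $Y\subseteq R\cap X_\tau$ and $\alpha,\beta$ are partitions of $X_\tau\cup\{\bot\}$. The state *induced* by $S\subseteq R$ is
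$$\big(S\cap X_\tau,\ \pi_\tau(S\cap I_\tau),\ \pi_\tau(S\cap O_\tau)\big).$$

A node has $2^{O(t\log t)}$ states, and the root and leaves have only one. The following *rules* relate the state of $\tau$ to the state $(Y',\alpha',\beta')$ of its only child $\tau'$, or to the states $(Y_i,\alpha_i,\beta_i)$ of its two children.

- **Introduce node for $x$.** We have $Y'=Y\setminus\{x\}$. The partition $\alpha$ is $\alpha'$ with $x$ added to the class of $\bot$. The partition $\beta'$ is $\beta$ with $x$ deleted, refined by $\pi_{\tau'}(Y\cap\{x\})$.
- **Forget node for $x$.** We have $Y=Y'\setminus\{x\}$. The partition $\alpha$ is $\alpha'$ with $x$ deleted, refined by $\pi_\tau(Y'\cap\{x\})$. The partition $\beta'$ is $\beta$ with $x$ added to the class of $\bot$.
- **Join node.** We have $Y=Y_1=Y_2$, $\alpha=\alpha_1\wedge\alpha_2$, $\beta_1=\beta\wedge\alpha_2$ and $\beta_2=\beta\wedge\alpha_1$.

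**Lemma 10.** *An assignment of states to all nodes obeys the rules if and only if it is induced by a set $S\subseteq R$.*

*Proof.* Induced states obey the rules, because $\pi_\tau(Z\cup Z')=\pi_\tau(Z)\wedge\pi_\tau(Z')$, an introduced vertex has no neighbor in $I_\tau$, and a forgotten vertex has none in $O_\tau$.

Conversely, under the rules the sets $Y$ agree on shared vertices, so they define a set $S$. The rules then determine every $\alpha$ from the leaves upward, and afterwards every $\beta$ from the root downward. Hence the assignment is the one induced by $S$. ∎

The induced state answers two questions about vertices of the bag. Two vertices have the same trace exactly when they lie in one class of $\alpha\wedge\beta\wedge\pi_\tau(Y)$. The trace of $v$ is contained in $X_\tau$ exactly when $v$ lies with $\bot$ in $\alpha\wedge\beta$, and then it equals $N(v)\cap Y$.

**Definition 11 (Run).** A state of $\tau$ is *proper* if no two vertices of $(B\cap X_\tau)\setminus Y$ lie in one class of $\alpha\wedge\beta\wedge\pi_\tau(Y)$.

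A vertex $v\in(B\cap X_\tau)\setminus Y$ *claims* the set $A=N(v)\cap Y$ at $\tau$ if $v$ lies with $\bot$ in $\alpha\wedge\beta$ and the parent of $\tau$ forgets a vertex of $A\cup\{v\}$. The node $\tau$ *costs* 1 if its parent forgets a vertex of $Y$, and 0 otherwise.

A *run* is an assignment of proper states that obeys the rules. It is *valid* if no set is claimed at two different nodes.

In the states induced by $S$, the total cost is $|S|$. A vertex $v\in B\setminus S$ with trace $A$ claims $A$ at the topmost node whose bag contains $A\cup\{v\}$, if such a node exists. It makes no other claim.

**Lemma 12.** *A set $S\subseteq R$ is a solution if and only if it induces a valid run.*

*Proof.* An improper state, or two claims of one set, exhibits two vertices of $B\setminus S$ with the same trace.

Conversely, let distinct $v,v'\in B\setminus S$ have the same trace $A$. If they share a bag, its state is improper. Otherwise the subtrees of $T$ in which they occur are disjoint. Every vertex of $A$ is adjacent to both, so it occurs on the entire path joining these subtrees. The bags at the ends of this path contain $A\cup\{v\}$ and $A\cup\{v'\}$. Thus both vertices claim $A$, at different nodes. ∎

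We may forbid some states and consider only the runs that avoid them. A *memory* assigns to each node $\tau$ and state $s$ a family $L(\tau,s)$ with the following property:

> If a run has state $s$ at $\tau$ and claims $A$ both inside and outside $T_\tau$, then $A\in L(\tau,s)$.

We call such a set $A$ *live* at $\tau$. A claimed set lies in the bag where it is claimed, so a live set lies in both $X_\tau$ and the bag of the parent. Taking all subsets of this intersection gives the *basic memory*.

Let $s_\tau$ be the state at $\tau$ in a run, and let $C_\tau$ be the family of sets claimed there. Define, from the leaves upward,
$$\mathcal Y_\tau=\Big(C_\tau\cup\bigcup_{\sigma\text{ child of }\tau}\mathcal Y_\sigma\Big)\cap L(\tau,s_\tau).\tag{1}$$
The *test* at $\tau$ requires $C_\tau$ and the families $\mathcal Y_\sigma$ of its children to be pairwise disjoint.

**Lemma 13.** *A set $A$ is claimed at two nodes of a run if and only if it lies in two of the families compared by some test.*

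*Proof.* Every member of $\mathcal Y_\sigma$ is claimed in $T_\sigma$, which gives one direction. Now suppose $A$ is claimed at two nodes, with lowest common ancestor $\tau$. It is live at every node other than $\tau$ on the path between them. By (1), it is carried up from both claims, so it lies in two of the families compared at $\tau$. ∎

**Lemma 14.** *Suppose a memory is given whose families have size at most $\ell$. Suppose also that at each join node, the union of any two families of the two children has size at most $\ell$. Then the minimum cost of a valid run can be computed in time $2^{\ell+O(t\log t)}(\ell n)^{O(1)}$.*

*Proof.* Let $d[\tau,s,\mathcal Y]$ be the minimum cost of an assignment of proper states to $T_\tau$ that obeys the rules, passes all tests, and has $s_\tau=s$ and $\mathcal Y_\tau=\mathcal Y$. By Lemma 13, the root holds the answer.

At a node $\tau$, try all proper states of $\tau$ and its children that obey the rule. If there are two children, first compute, for every family $\mathcal Z$, the minimum of
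$$d[\tau_1,s_1,\mathcal Y_1]+d[\tau_2,s_2,\mathcal Y_2]$$
over all partitions $\mathcal Z=\mathcal Y_1\sqcup\mathcal Y_2$. This is a min-sum subset convolution on at most $\ell$ elements, with finite values in $\{0,\dots,n\}$. It takes time $2^\ell(\ell n)^{O(1)}$ [2]. If there is one child, use its table directly.

Now discard the families that meet $C_\tau$, add the cost of $\tau$, and apply (1), keeping the minimum for each resulting family. ∎

*Proof of Theorem 2 for treewidth.* In the basic memory, the families of both children of a join node $\tau$ consist of subsets of $X_\tau$. Apply Lemmas 12 and 14 with $\ell=2^{\mathsf{tw}+1}$. ∎

*Proof of Theorem 2 for pathwidth and treedepth.* Since $\mathsf{pw}\le\mathsf{td}-1$, it suffices to treat $p=\mathsf{pw}\ge1$. Add a first and a last bag, each consisting of $p+1$ new isolated vertices outside $R\cup B$. By merging, enlarging and inserting bags as in [3], obtain bags $Z_1,\dots,Z_r$ of size $p+1$ such that every $W_i=Z_i\cap Z_{i+1}$ has size $p$.

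The nice decomposition introduces $Z_1$, passes through $W_1,Z_2,W_2,\dots,Z_r$, and then forgets $Z_r$. Claims occur only at $Z_2,\dots,Z_{r-1}$. So it suffices to consider the nodes $Z_i$ and $W_i$ with $i<r$, where a live set is a subset of $W_i\cap S$. If $W_i\not\subseteq S$, there are at most $2^{p-1}$ such subsets. To handle the other case, we first reorder some bags.

For each $W=W_i\subseteq R$, let $Z_j,\dots,Z_{j'}$ be the maximal interval of bags containing $W$. Then $1<j\le i<j'<r$. Choose $a\in W\setminus Z_{j-1}$ and $z\in W\setminus Z_{j'+1}$. For $j\le l\le j'$, write $Z_l=W\cup\{v_l\}$ and $A_l=N(v_l)\cap W$.

Call $Z_l$ a *middle* bag if $j<l<j'$. Its vertex $v_l$ occurs in no other bag, so the middle bags can be permuted freely. Put those with $a\notin A_l$ first, and make those with equal $A_l$ consecutive. A middle bag belongs to only one such interval, so these choices do not interfere.

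Now suppose $W\subseteq S$. The only subset of $W$ that can be claimed at $Z_l$ is $A_l$. Sets claimed before $Z_j$ avoid $a$, and sets claimed after $Z_{j'}$ avoid $z$. There are two cases.

- No middle bag with $l\le i$ has $a\in A_l$. Then every live set avoids $a$ or equals $A_j$.
- Otherwise, every middle bag with $l>i$ has $a\in A_l$. Let $A\notin\{A_j,A_{j'}\}$ be a live set containing $z$. Its later claim is at a middle bag, so $a\in A$. Hence its earlier claim is also at a middle bag. Since equal sets are consecutive, $A=A_i$.

This gives an explicit memory with families of size at most $2^{p-1}+3$. Apply Lemma 14. ∎

The tests treat each claimed set separately, so they can be divided among the variables of a CSP.

**Lemma 15.** *If Binary CSP is in* FPT *for treewidth (respectively, pathwidth), then identification instances can be solved in time $2^{o(2^t)}n^{O(1)}$, where $t$ is their treewidth (respectively, pathwidth).*

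*Proof.* Use the basic memory. Color the vertices with $t+1$ colors so that no bag repeats a color. Partition the subsets of $[t+1]$ into $q$ blocks of size at most $\lceil2^{t+1}/q\rceil$. Assign a subset of a bag to the block that contains its set of colors.

The *$j$-entry* of a node $\tau$ consists of $s_\tau$, the cost of $T_\tau$, and the members of $\mathcal Y_\tau$ in block $j$. Create a variable $x_{\tau,j}$ whose values are the lists of $j$-entries for $\tau$ and its children that satisfy the following conditions.

- The states are proper and obey the rule at $\tau$.
- The costs add up correctly, and the cost is at most $k$ if $\tau$ is the root.
- Equation (1) and the test at $\tau$ hold for the sets in block $j$.

For each child $\sigma$, require $x_{\tau,j}$ and $x_{\sigma,j}$ to agree on the $j$-entry of $\sigma$. Require $x_{\tau,j}$ and $x_{\tau,j+1}$ to agree on states and costs. By Lemmas 12 and 13, this CSP is satisfiable exactly when there is a solution of size at most $k$.

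Grouping the variables of adjacent nodes gives a decomposition of the constraint graph of width less than $2q$. It is a path decomposition if $T$ is a path. For $q\le t$, the assumed algorithm therefore takes time
$$g(q)\,2^{O(2^t/q+t\log t)}n^{O(1)},$$
where $g$ is computable and increasing, and the hidden constants do not depend on $q$. Take the largest $q\le t$ with $g(q)\le t$, or $q=1$ if there is none. This $q$ is a computable, non-decreasing, unbounded function of $t$. ∎

### 3.2 Lower Bound

We give two reductions. The first proves the lower bounds of Theorem 1, and the second proves Theorem 3(c).

**Reduction from Binary CSP.** The input comes with a rooted tree decomposition of the constraint graph, in which bags have size at most $\kappa$ and nodes have at most two children. Let $\lambda=\lceil\log D\rceil$. We build a network.

- For each node $\tau$ and variable $x$ in its bag, an agent $(\tau,x)$ chooses a value of $x$ and prescribes it on all its links.
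- For each constraint on variables $x,y$ in the bag of $\tau$, an agent chooses an allowed pair. It is linked to $(\tau,x)$ and $(\tau,y)$, and prescribes the respective values.
- If $x$ lies in the bags of $\tau$ and of its parent, the two agents for $x$ are linked.

Assign to $\tau$ the tags of its agents, the elements of the links between them, and the elements of the links to its parent. These are $O(\kappa^2\lambda)$ elements. Choose a set $H_0$ with $2^{|H_0|}=O(\kappa^2\lambda)$ that has at least this many non-empty subsets.

The hub $H$ consists of $H_0$ and one new vertex $h_\tau$ for each node. Identify the elements assigned to $\tau$ with distinct codes $A\cup\{h_\tau\}$, where $\emptyset\ne A\subseteq H_0$. Let $\mathcal Q$ be the family of the network and $r$ its number of agents. The reduction returns $G(H,\mathcal Q)$ and $k=|H|+|\mathcal Q|-r$.

**Lemma 16.** *The output is equivalent to the CSP and satisfies $2^{\mathsf{tw}}=O(\kappa^2\lambda)$. The same bound holds for $\mathsf{pw}$ if the tree is a path, and for $\mathsf{fvs}$ and $\mathsf{td}$ if it has a single node.*

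*Proof.* The agents of a variable are connected by links, and every constraint lies in a bag. So the network is consistent exactly when the CSP is satisfiable. Equivalence follows from Observation 8 and Lemma 6.

Give $\tau$ the bag consisting of $H_0$, $h_\tau$, and $h_\sigma$ for each child $\sigma$. These bags form a decomposition on $H$ and have size at most $|H_0|+3$. The support of each set of an agent of $\tau$ lies in the bag of $\tau$. If there is only one node, then $|H|=|H_0|+1$. Apply Lemma 7. ∎

*Proof of Theorem 1(a), (b) and of the lower bounds for $\mathsf{fvs}$ and $\mathsf{td}$.* Suppose an algorithm runs in time $O(2^{2^p/s(p)}n^c)$. Apply the reduction to an optimal nice tree decomposition if $p=\mathsf{tw}$, to an optimal path decomposition if $p=\mathsf{pw}$, and to a single bag otherwise. By Lemma 16, $2^p\le C\kappa^2\lambda$ for a constant $C$.

Let $p_1$ be least with $s(p_1)\ge C\kappa^2$. It is computable from $\kappa$. If $p\ge p_1$, then $2^{2^p/s(p)}\le2^\lambda\le2D$. Otherwise this factor is at most $2^{2^{p_1}}$. Thus the corresponding version of Binary CSP is in FPT, and Proposition 5 gives the collapse.

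The converses in (a) and (b) follow from Proposition 5 and Lemma 15. ∎

**Reduction from CNF-SAT.** For large $t$, call $J\subseteq[t]$ a *track* if $|J|\le t-3$ and $|J\cap[t-2]|\ge2$. The number of tracks is $u_t=2^t-O(t^2)$. The input is a formula $\varphi$ with $u\le u_t$ variables and $m$ clauses. Give each variable its own track, and ignore the other tracks.

- **Hub.** There are $t$ registers, each holding one hub vertex at a time. A *round* has $t$ steps, and step $j$ replaces the vertex in register $j$ by a new hub vertex. The bag of a step consists of the $t$ old vertices and the new one. These bags form a path decomposition on the hub $H$.
- **Phases.** There are $u+1$ phases of $2m$ rounds each. Within each phase, every clause is assigned to two rounds.
- **Moves.** The current code of $J$ is the set of vertices held by the registers in $J$. When a step changes the code of a track from $A$ to $A'$, create the *move* $\{A,A',A\cup A'\}$. Call $A\cup A'$ its *blocker*. Number the moves of each track $1,2,\dots$ in order of time.
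- **Checks.** The *token* of a round is the current code of $\{t-1,t\}$ at its start. During the first $t-2$ steps of a round, each track makes an odd-numbered and an even-numbered move. For each literal in the clause of the round, pick one of these moves on the track of its variable: an even one if the literal is positive, and an odd one if it is negative. Create a *check* consisting of the token and the blocker of that move.

Let $\mathcal Q$ consist of all moves and checks. Let $\mu$ be the number of moves and $\rho$ the number of rounds. The reduction returns $G(H,\mathcal Q)$ and $k=|H|+|\mathcal Q|-\mu/2-\rho$.

A blocker contains two vertices from one register, and it determines its step and track. Tokens of different rounds are distinct and occur in no move. Hence two moves intersect exactly when they are consecutive on one track. Note also that each track makes an even number of moves in each phase.

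**Lemma 17.** *The formula $\varphi$ is satisfiable if and only if $\nu(\mathcal Q)\ge\mu/2+\rho$. Moreover, $G(H,\mathcal Q)$ has treewidth at most $t$.*

*Proof.* Given a satisfying assignment, take the odd moves of the true variables and the even moves of the false ones. In each round, take the check of a true literal. Its blocker belongs to a move that was not taken. This is a packing of size $\mu/2+\rho$.

Conversely, pair the moves $2i-1$ and $2i$ of each track. A packing has at most one move per pair and at most one check per round. So a packing of size $\mu/2+\rho$ has exactly one of each.

If it contains move $2i$ of a track, it omits move $2i+1$, and therefore contains move $2i+2$ if that move exists. Thus each track switches parity at most once. In one of the $u+1$ phases, no track switches. Set a variable to true if its odd moves are taken in that phase. In each round of the phase, the chosen check uses the blocker of an omitted move, so its literal is true.

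Finally, the support of a move or check lies in the bag of the move's step and has size at most $(t-3)+1+2=t$. All codes have size between 2 and $t-2$. Lemma 7(2) with $h=t+1$ gives the bound on the treewidth. ∎

*Proof of Theorem 3(c).* Given a formula with $u$ variables, take the largest $t$ with $u_t\le u$. Then $2^t>u/2$ and $t=O(\log u)$. Branch on $u-u_t$ variables and apply the reduction to each resulting formula. By Lemmas 6 and 17, this decides satisfiability in time
$$2^{u-u_t+\delta2^t}(um)^{O(1)}\le2^{u-(1-\delta)u/2+O(\log^2u)}m^{O(1)}.\qquad ∎$$

## 4 Locating-Dominating Set Parameterized by the Feedback Vertex Set Number

### 4.1 Upper Bound

Let $X$ be a minimum feedback vertex set, and put $f=|X|$ and $N=2^f$. We try all choices of $Y_0=S\cap X$ and forbid the states that disagree with $Y_0$. The *type* of a vertex $v$ is $N(v)\cap Y_0$.

Root each tree of $G-X$. Order the children of each vertex so that children of equal type are consecutive. For each forest vertex $w$, build a decomposition $T^w$ with top bag $X\cup\{w\}$ as follows. Start from an empty leaf and introduce $X\cup\{w\}$. Then, for each child $c$ in order, take $T^c$, introduce $w$, forget $c$, and join the result with the part built so far.

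At the end, forget the roots of the forest, join the resulting nodes, and forget $X$. This gives a nice tree decomposition $T$ of width at most $f+1$.

**Lemma 18.** *There is a memory $L(\tau,s)=2^{Y_0}\cup L'(\tau)$, computable in time $2^{O(f)}n^{O(1)}$, in which $|L'(\tau)|\le f+3$ and each member of $L'(\tau)$ contains a forest vertex.*

*Proof.* The bags of $\tau$ and its parent share at most one forest vertex $w$. A live set that is not contained in $Y_0$ therefore has the form $A_0\cup\{w\}$. Each vertex claiming it is adjacent to $w$ and has type $A_0$.

The vertices of $X$ and the parent of $w$ account for at most $f+1$ such sets. Any other such set is claimed by two children of $w$ of equal type. A child $c$ can claim it only at the unique node with bag $X\cup\{c,w\}$.

The children for which this node lies in $T_\tau$ form an interval in the chosen order. At most two types occur both inside and outside this interval. This accounts for at most two further sets. ∎

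*Proof of Theorem 2 for $\mathsf{fvs}$.* Apply Lemma 14 with $\ell=2^f+2(f+3)$, for each of the at most $2^f$ choices of $Y_0$. ∎

For the conditional algorithms, we cut a run into a few pieces that each claim few sets. Extend the state of $\tau$ by the family $\mathcal Y_\tau\cap L'(\tau)$. Extend the rule at $\tau$ by equation (1) and the test, both restricted to sets not contained in $Y_0$. There are $2^{O(f\log f)}$ extended states per node. By Lemma 13, the only remaining condition for validity is that no member of $\Omega=2^{Y_0}$ is claimed twice.

Let $2\le q\le f$, and assume $f$ is large enough that $f+2\le N/q$. Bounded values of $f$ are handled by Theorem 2.

A *piece* is obtained from some $T_\tau$ by deleting at most two disjoint proper subtrees $T_\sigma$. Its *boundary* consists of $\tau$ and these nodes $\sigma$. A *record* consists of a piece, extended states on its boundary, a cost, and a set $Q\subseteq\Omega$ with $|Q|\le N/q$. We require that the boundary states extend to proper states on the piece such that:

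- the extended rules hold at all nodes of the piece;
- these nodes have the stated total cost;
- the members of $\Omega$ that they claim are exactly those of $Q$, each claimed once.

Records *fit together* if their pieces partition $T$ and their states agree on common boundary nodes.

**Lemma 19.** *A valid run of cost at most $k$ exists if and only if there are at most $7q$ records that fit together, have pairwise disjoint sets $Q$, and have total cost at most $k$. All records can be listed in time*
$$M=2^{O(N\log q/q+f\log f)}n^{O(1)},$$
*where the hidden constants do not depend on $q$.*

*Proof.* Such records combine into a valid run.

Conversely, given a valid run, weight each node by the number of members of $\Omega$ it claims. The total weight is at most $N$, and each node has weight at most $f+2\le N/q$. While the remaining tree has weight greater than $N/q$, mark a lowest node whose remaining subtree has weight greater than $N/q$, and delete that subtree. Fewer than $q$ nodes are marked.

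Also mark all lowest common ancestors of marked nodes. At most $2q$ nodes are now marked. The unmarked nodes form at most $4q+1$ components. Each component has weight at most $N/q$ and has at most one marked node directly below it. These components and the marked nodes, taken singly, are at most $7q$ pieces, and the run provides their records.

There are at most $|V(T)|^3$ pieces up to a constant factor. For each piece and each choice of boundary states, process its nodes bottom-up. Store all attainable triples of an extended state, a cost, and a set of at most $N/q$ claimed members of $\Omega$. Trying all pairs of triples at join nodes stays within the stated time. ∎

*Proof of Theorem 1(c).* The lower bound was proved in Section 3.2. Suppose now that FPT = W[1]. Guess the number $r\le7q$ of records, which of them contains the root, and which record lies below each lower boundary node of each other record. The number of these patterns is a computable function of $q$.

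Create one variable per record. Its value is a record together with the total cost of the preceding records. Fitting together, disjointness and the bound on the cost are all expressed by unary and binary constraints. By Proposition 5 and Lemma 19, we can decide the instance in time $g(q)M^{O(1)}$ for a computable increasing $g$.

For large $f$, take the largest $q\le f$ with $g(q)\le f$. Including the choices of $Y_0$, the total time is $2^{o(2^f)}n^{O(1)}$. ∎

*Proof of Theorem 3(b).* Fix a large constant $q$, and pad $\Omega$ to exactly $N$ elements. Guess the pieces, boundary states and costs of the records in Lemma 19, and the sizes of their sets $Q$. There are $(2^{f\log f}n)^{O(q)}$ choices.

It remains to select pairwise disjoint sets from at most $7q$ families, one from each, where all sets in a family have the same size. Add at most $2q$ filler families so that the sizes sum to exactly $N$. Each filler consists of all subsets of $\Omega$ of a given size, at most $N/q$. Reject if some family is empty, and drop the families whose set size is zero.

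Let $r$ families remain. Guess distinct elements $e_1,\dots,e_r$, with $e_i$ in the set selected from family $i$. In family $i$, keep only the sets that contain $e_i$ and no other $e_j$.

A cover of $\Omega$ by at most $r$ of the remaining sets uses exactly one set from each family. Their sizes sum to $N$, so they are disjoint. Conversely, for a correct guess, a disjoint selection is such a cover.

Each guess thus gives a Set Cover instance with $N=2^f$ elements and $2^{O(N\log q/q)}$ sets. The total time is
$$(2^{f\log f}n)^{O(q)}\,2^{\delta N+O(N\log q/q)}.$$
For $q$ large enough, this is $2^{(\delta+\varepsilon)N}n^{O(1)}$. ∎

### 4.2 Lower Bound

**Reduction.** The input is a Set Cover instance with $m$ sets, budget $k_0$, and a universe $U$ of size $u=2^h$. Fix a constant $q$, put $b=\lceil u/q\rceil$, and assume that $u$ is large compared with $q$.

Let $\operatorname{cov}(P)$ be the least number of input sets needed to cover $P$. Compute it for all $P$ with $|P|\le2b$, by the usual dynamic programming over subsets. Then try all choices of the following data.

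- A collection of at most $q$ input sets. Let $U'$ be the set of elements it leaves uncovered, and let $k'$ be the remaining budget.
- A set $P_0\subseteq U'$ with $|P_0|\le2b$, and an integer $r$ with $0\le r\le q$. We require $r=0$ or $|P_0|>b$.
- Non-negative integers $b_i\le2b$ and $c_i\le u$, for $i\in[r]$, such that
$$|P_0|+\sum_i b_i=|U'|\qquad\text{and}\qquad\operatorname{cov}(P_0)+\sum_i c_i\le k'.$$

For each choice, take new elements $e_1,\dots,e_r$. Let $\mathcal Q$ consist of all sets $P\cup\{e_i\}$ with $i\in[r]$, $P\subseteq U'\setminus P_0$, $|P|=b_i$ and $\operatorname{cov}(P)\le c_i$.

**Lemma 20.** *There is a cover with at most $k_0$ sets if and only if $\nu(\mathcal Q)=r$ for some choice.*

*Proof.* A packing of size $r$ contains one set for each $i$. By their sizes, these sets partition $U'\setminus P_0$ once the elements $e_i$ are removed. This gives a cover within the budget.

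Conversely, given a cover, assign each element to one of its sets that contains it. Fewer than $q$ sets receive more than $b$ elements. Choose these sets in the first step.

The other sets divide $U'$ into parts of size at most $b$. Merge the parts greedily into groups $P_0,\dots,P_r$ of size at most $2b$, so that all groups but the last have more than $b$ elements. Then $r\le q$ and $\sum_{i=0}^r\operatorname{cov}(P_i)\le k'$. Choose $b_i=|P_i|$ and $c_i=\operatorname{cov}(P_i)$. ∎

*Proof of Theorem 3(a).* Choices with $r=0$ need no further work. Otherwise $\mathcal Q$ uses at most $u-b+q\le2^h-h-1$ elements. Identify them with distinct codes on a hub $H$ of size $h$.

By Lemma 6, one call to the assumed algorithm on $G(H,\mathcal Q)$ decides whether $\nu(\mathcal Q)=r$. By Lemma 7, each of $2^{\mathsf{pw}-1}$, $2^{\mathsf{td}-2}$ and $2^{\mathsf{fvs}}$ is at most $u$. The graph has $2^{O(u\log q/q)}$ vertices, and there are $(mu)^{O(q)}2^{O(u\log q/q)}$ choices. The total time is
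$$(mu)^{O(q)}\,2^{\delta u+O(u\log q/q)}.$$
For $q$ large enough, this is $2^{(\delta+\varepsilon)u}m^{O(1)}$. ∎

## 5 Locating-Dominating Set Parameterized by the Solution Size and Treewidth

We reduce from Grid Tiling, which is W[1]-hard with parameter $\kappa$ [13, Section 14.4]. Each cell of a $\kappa\times\kappa$ grid has a non-empty list of pairs from $[D]^2$. One must pick a pair in each cell, so that vertical neighbors agree in the first coordinate and horizontal neighbors agree in the second.

This is a network with $r=\kappa^2$ agents, each with at most four links and at most $D^2$ options. Let $\mathcal Q_i$ be the family of sets of agent $i$, and let $U_i$ be their union. Then $|U_i|=O(\log D)$.

**Reduction.** Take a hub $H$ of size $O(\log(\kappa D))$. Give distinct codes to all elements $e\in\bigcup_iU_i$ and to all pairs $(i,Q)$ with $Q\in\mathcal Q_i$. Attach a pendant vertex $x'$ to each $x\in H$. For each $i\in[r]$, add:

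- a *guard* $g_i$;
- for each $e\in U_i$, a *slot* $s_{i,e}$ adjacent to the code of $e$;
- for each $Q\in\mathcal Q_i$, a *selector* $a_{i,Q}$ adjacent to $g_i$, to the code of $(i,Q)$, and to the slots $s_{i,e}$ with $e\notin Q$.

The reduction sets $k=|H|+r$.

**Lemma 21.** *This graph has a locating-dominating set of size at most $k$ if and only if there are pairwise disjoint sets $Q_i\in\mathcal Q_i$, for $i\in[r]$.*

*Proof.* Given such sets, select $H$ and all $a_{i,Q_i}$. The trace of $x'$ is $\{x\}$, and that of $g_i$ is $\{a_{i,Q_i}\}$. The trace of an unselected selector is its code. The trace of $s_{i,e}$ is the code of $e$, together with $a_{i,Q_i}$ if $e\notin Q_i$. These traces are non-empty, and they are distinct because the sets $Q_i$ are disjoint.

Conversely, the closed neighborhoods of the pendant vertices $x'$ and of the guards are $k$ disjoint sets. A solution $S$ of size at most $k$ contains exactly one vertex from each of them, and no slot.

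Let $Q_i$ be the set whose selector is in $S$, or any member of $\mathcal Q_i$ if $g_i\in S$. If $e\in Q_i$, all selected neighbors of $s_{i,e}$ lie in $H$. So an element $e\in Q_i\cap Q_j$ with $i\ne j$ would give $s_{i,e}$ and $s_{j,e}$ the same trace. ∎

*Proof of Theorem 4.* After deleting $H$, each component consists of a pendant vertex or lies in the gadget of one agent. Deleting the guard and slots of that gadget leaves an independent set. Hence $\mathsf{td}=O(\log(\kappa D))$ and $k=O(\kappa^2+\log D)$.

By Observation 8 and Lemma 21, an algorithm with running time $2^{O(k+\mathsf{td})}n^{O(1)}$ solves Grid Tiling in time $2^{O(\kappa^2)}D^{O(1)}$. This implies FPT = W[1]. ∎

## 6 Modifications for Test Cover

The algorithms of Sections 3.1 and 4.1 already apply to Test Cover. For the lower bounds, we adapt the two gadgets. In both, we add an isolated item, which forces every other item to lie in a chosen test.

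**The graph $G(H,\mathcal Q)$.** Let $w_Q$ be a new vertex, adjacent to all the vertices $v_{Q,A}$ and to nothing else. The tests are the vertices of $H$ and the vertices $w_Q$. All other vertices are items.

Every test cover contains $H$, because of the pendant items. The item $v_{Q,A}$ then has trace $A\cup\{w_Q\}$ if $w_Q$ is chosen, and $A$ otherwise. So a set of tests containing $H$ is a test cover exactly when the sets $Q$ with $w_Q$ unchosen form a packing. The optimum is again $|H|+|\mathcal Q|-\nu(\mathcal Q)$, and the proof of Lemma 7 applies unchanged. The lower bounds in Theorems 1 and 3 use only these two facts about the graph.

**The graph of Section 5.** Delete the edges between the selectors and $H$. The tests are the vertices of $H$ and the selectors. The items are the pendant vertices $x'$, the guards, the slots and the isolated vertex.

A test cover of size at most $k$ consists of $H$ and one selector $a_{i,Q_i}$ for each $i$. The traces of the items are those computed in Lemma 21, and they are distinct exactly when the sets $Q_i$ are disjoint. This proves Theorem 4 for Test Cover.

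## 7 Conclusion

For treewidth, pathwidth and the feedback vertex set number, the dependence $2^{\Theta(2^p)}$ is necessary precisely when a standard parameterized class is not contained in FPT. Three questions remain.

The first is the exact base for treewidth. Up to lower-order factors, our algorithm takes time $4^{2^{\mathsf{tw}}}$, while our reduction from CNF-SAT only excludes $(2-\varepsilon)^{2^{\mathsf{tw}}}$. A bag has $2^{\mathsf{tw}+1}$ subsets, but a branch attached along a proper subset of the bag can reach at most half of them. We do not know whether this restriction makes the problem easier.

Second, is Set Cover as hard on universes whose size is a power of two as on all universes? Padding loses a factor of two in the exponent. A positive answer would remove the restriction from Theorem 3(a).

Third, the lower bound of [8] also holds for vertex integrity. The stars in our reductions are large, so Theorem 1 does not cover that parameter.
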